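\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{quest}{Question}
\newtheorem{convention}{Convention}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\XX}{\mathcal X}
\newcommand{\RR}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathbf p}
\newcommand{\qq}{\mathbf q}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Bad}{Bad}
\DeclareMathOperator{\vol}{vol}
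\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[A jump in the dimension of badly approximable matrices]{A jump in the dimension function of badly approximable matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moreira proved that the Hausdorff dimension of the set of real numbers with Lagrange constant at least $\kappa$ is continuous in $\kappa$. Simmons asked whether this remains true for matrices, with respect to arbitrary norms. We show that it does not. For every large $n$ we construct polyhedral norms for which the largest Lagrange constant of an $n\times n$ matrix is attained on an affine subspace of dimension $n-1$. The dimension function therefore drops at a single point from at least $n-1$ to $0$. The norms can also be chosen so that matrices with algebraically independent entries miss the maximum by any prescribed factor.
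\end{abstract}
\maketitle

\section{Introduction}

\subsection{Notation}
Let $\|\cdot\|_\mu$ and $\|\cdot\|_\nu$ be norms on $\R^m$ and $\R^n$. The \emph{Lagrange constant} of a real $m\times n$ matrix $A$ is
\[
\LL(A)=\liminf_{\qq\in\Z^n,\ \qq\to\infty}\ \min_{\pp\in\Z^m}\|A\qq-\pp\|_\mu^m\,\|\qq\|_\nu^n .
\]
As in \cite{Simmons}, let $\Bad(\kappa)$ consist of the matrices for which $\|A\qq-\pp\|_\mu^m\|\qq\|_\nu^n\le\kappa$ has only finitely many integer solutions with $\qq\ne0$. Thus $\{\LL>\kappa\}\subset\Bad(\kappa)\subset\{\LL\ge\kappa\}$. The \emph{dimension function} is
\[
f_{\mu,\nu}(\kappa)=\dim_H\Bad(\kappa)\qquad(\kappa>0),
\]
where $\dim_H\emptyset=0$. A norm is \emph{polyhedral} if its unit ball is a polytope.

\subsection{A brief history of the dimension function}
Suppose first that $m=n=1$ and that both norms are the absolute value. By the theorems of Hurwitz and Markov, the maximum of $\LL$ is $1/\sqrt5$, and only quadratic irrationals satisfy $\LL>1/3$. In the other direction, Jarn\'ik showed in 1928 that the dimension function tends to $1$ as $\kappa\to0$. Schmidt \cite{Schmidt} proved that for general $m,n$ the limit is $mn$. The rate of convergence was found by Hensley \cite{Hensley} for real numbers, and by Simmons in general.

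\begin{theorem*}[Simmons {\cite[Theorem 1.3]{Simmons}}]
For every pair of norms there is an explicit $\theta_{\mu,\nu}>0$ such that $f_{\mu,\nu}(\kappa)=mn-\theta_{\mu,\nu}\kappa+o(\kappa)$ as $\kappa\to0$.
\end{theorem*}

For real numbers, continued fractions give a global result as well.

\begin{theorem*}[Moreira \cite{Moreira}]
For $m=n=1$ the dimension function is continuous, and it vanishes exactly for $\kappa\ge1/3$.
\end{theorem*}

Continuity also holds for generic dynamical spectra of conservative surface horseshoes \cite{CMM}. Recent work shows that in higher dimensions the set of values of $\LL$ is in some ways more regular than in dimension one. Kleinbock \cite{Kleinbock} proved that its closure is an interval whenever $m+n\ge3$. For vectors it contains an interval $[0,c]$, by Cheung, Wang and Zhang \cite{CWZ} in the plane and by Wei and Yang \cite{WeiYang} in every dimension. These three results hold for all norms.

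\subsection{Main results}
Simmons \cite[\S1.3]{Simmons} asked whether the two parts of Moreira's theorem have higher-dimensional counterparts. The first question was recently recalled in \cite{YangZhu}.

\begin{quest}\label{q1}
Must $f_{\mu,\nu}$ be a continuous function?
\end{quest}
\begin{quest}\label{q2}
At which value of $\kappa$ does $f_{\mu,\nu}$ cease to be positive?
\end{quest}

We answer Question \ref{q1} in the negative.

\begin{theorem}\label{thmjump}
For every sufficiently large $n$ there exist polyhedral norms $\|\cdot\|_\mu,\|\cdot\|_\nu$ on $\R^n$ such that $\LL(A)\le1$ for every $n\times n$ matrix $A$, with equality on an affine subspace of dimension $n-1$. Consequently
\[
f_{\mu,\nu}(\kappa)\ge n-1\quad(\kappa<1),\qquad f_{\mu,\nu}(\kappa)=0\quad(\kappa>1).
\]
\end{theorem}

The number $1$ is only a normalization. For these norms the answer to Question \ref{q2} is the maximum of $\LL$ itself, so the analogues of $1/3$ and $1/\sqrt5$ coincide. The algebraic part of Markov's theorem, on the other hand, holds in an arbitrarily long range.

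\begin{theorem}\label{thmgap}
Fix $0<\kappa_0<1$. If $n$ is sufficiently large in terms of $\kappa_0$, then the norms in Theorem \ref{thmjump} can be chosen so that the entries of every matrix with $\LL(A)\ge\kappa_0$ satisfy a nontrivial polynomial equation of degree at most $2$ with integer coefficients.
\end{theorem}

\begin{remark*}
Our norms come from a random construction, and $n$ has to be very large. We make no claim about the maximum norm, the Euclidean norm, or non-square matrices.
\end{remark*}

\begin{remark*}
The extremal matrices that we exhibit are block triangular. They correspond to lattices made of layers that can slide over each other, as in lattice tilings by cubes and in the critical lattices of cylinders over plane convex domains \cite{ChalkRogers}. Kleinbock and Rao \cite{KleinbockRao} used the latter to study Dirichlet's theorem, where the relevant body is convex and bounded. For the Lagrange constant it is an unbounded star body, and the difficulty is to prove that layered lattices are optimal. We do so with random polytopes and a union bound, a method that goes back to Gluskin \cite{Gluskin}. Li and Liu \cite{LiLiu} have used a random convex body to defeat all lattices in a covering problem.
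\end{remark*}

Both theorems follow from one statement about lattices. Given two norms on $\R^n$, call a lattice $\Lambda\subset\R^n\times\R^n$ \emph{admissible} if
\[
\|\xx\|_\mu\|\yy\|_\nu\ge1\quad\text{for all }(\xx,\yy)\in\Lambda\setminus\{0\}.
\]
The flow $g_t(\xx,\yy)=(e^t\xx,e^{-t}\yy)$ preserves admissibility and covolume. We write $\Lambda^*$ for the dual lattice. Let $\varphi=(1+\sqrt5)/2$, and let $\OO=\{(w,w'):w\in\Z[\varphi]\}\subset\R^2$, where $w'$ is the conjugate of $w$. This lattice has covolume $\sqrt5$, and $|ww'|\ge1$ for $w\ne0$.

\begin{theorem}\label{thmlattice}
Fix $0<\kappa_0<1$ and let $n$ be sufficiently large. There exist polyhedral norms $\|\cdot\|_\mu,\|\cdot\|_\nu$ and nonzero linear forms $\phi_1,\phi_2$ on $\R^n$, and a lattice $\Lambda_0$ in $W_0=\ker\phi_1\times\ker\phi_2$, with the following properties. Call a lattice $\Lambda\subset\R^n\times\R^n$ \emph{layered} if $\Lambda\cap W_0=\Lambda_0$ and $(\phi_1\times\phi_2)(\Lambda)=\OO$, and let $\Delta$ be the common covolume of the layered lattices.
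\begin{itemize}
\item[(i)] Every layered lattice is admissible.
\item[(ii)] Every admissible lattice has covolume at least $\Delta$.
\item[(iii)] Suppose that $\covol\Lambda\le\Delta/\kappa_0$, that $(g_t\Lambda)_{t\ge0}$ is precompact, and that all its limit points as $t\to\infty$ are admissible. Then $\Lambda^*$ contains linearly independent vectors $(\xx_1,\yy_1)$, $(\xx_2,\yy_2)$ such that $\yy_1,\yy_2$ are linearly dependent.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thmjump} and \ref{thmgap} assuming Theorem \ref{thmlattice}]
After a linear change of variables in each factor, $\phi_1$ and $\phi_2$ are the first coordinates. Order a basis of $\Lambda_0\subset\R^{n-1}\times\R^{n-1}$ so that the upper left block $X_0$ of the basis matrix is invertible. Block elimination gives matrices $A_0,Y_0,Z_0$, with $Y_0$ invertible, such that
\[
\Lambda_0=\big\{\big(X_0(A_0\qq-\pp),\ Y_0\qq+Z_0(A_0\qq-\pp)\big):\pp,\qq\in\Z^{n-1}\big\}.
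\]
The lattice $\OO$ has the same form, with $(A_0,X_0,Y_0,Z_0)$ replaced by $(\varphi,1,-\sqrt5,1)$. Put $X=\diag(1,X_0)$, $Y=\diag(-\sqrt5,Y_0)$, $Z=\diag(1,Z_0)$, and
\[
A^{(x)}=\begin{pmatrix}\varphi&0\\ x&A_0\end{pmatrix}\qquad(x\in\R^{n-1}).
\]
For each $x$, the vectors $(X\mathbf e,Y\qq+Z\mathbf e)$, where $\mathbf e=A^{(x)}\qq-\pp$ and $\pp,\qq\in\Z^n$, form a layered lattice. In particular $\Delta=|\det X\det Y|$.

We compute Lagrange constants with respect to the polyhedral norms $\|X\cdot\|_\mu$ and $\|Y\cdot\|_\nu$. If $\pp$ is nearest to $A^{(x)}\qq$, then $\mathbf e$ is bounded, and (i) gives $\|X\mathbf e\|_\mu(\|Y\qq\|_\nu+O(1))\ge1$. Hence $\LL(A^{(x)})\ge1$.

Now let $A$ be any matrix with $\kappa=\LL(A)>0$, and let
\[
\Lambda=\kappa^{-1/(2n)}\{(X(A\qq-\pp),Y\qq):\pp,\qq\in\Z^n\},\qquad\covol\Lambda=\Delta/\kappa .
\]
We have $A\qq\ne\pp$ whenever $(\pp,\qq)\ne0$. So as $t\to\infty$, the nonzero vectors of $g_t\Lambda$ in any fixed bounded set have $\qq\to\infty$, and therefore satisfy $\|\xx\|_\mu\|\yy\|_\nu\ge1-o(1)$. By Mahler's criterion the forward orbit is precompact, and its limit points are admissible. Thus (ii) gives $\kappa\le1$, which proves Theorem \ref{thmjump}.

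If $\kappa\ge\kappa_0$, then (iii) applies. The dual of $\{(A\qq-\pp,\qq)\}$ is $\{(\mathbf r,\mathbf s-A^T\mathbf r):\mathbf r,\mathbf s\in\Z^n\}$. So there are independent integer vectors $(\mathbf r_1,\mathbf s_1)$, $(\mathbf r_2,\mathbf s_2)$ with
\[
(\mathbf s_1-A^T\mathbf r_1)\wedge(\mathbf s_2-A^T\mathbf r_2)=0 .
\]
These equations have degree at most $2$ in the entries of $A$. They do not hold identically, since for $n\ge2$ the graph of a generic linear map $\R^n\to\R^n$ meets a given plane only at $0$.
\end{proof}

Section \ref{secheur} explains the idea behind Theorem \ref{thmlattice}. The proof occupies Sections \ref{secprelim}--\ref{secupper}.

\section{Heuristic argument}\label{secheur}

Nothing in this section is used in the proofs. Write $n=d+1$, and write the points of $\R^n\times\R^n$ as $((u_1,p),(u_2,q))$ with $p,q\in\R^d$. Suppose that the two unit balls lie in the slabs $|u_1|\le1$ and $|u_2|\le1$. Take an admissible lattice in $\{u_1=u_2=0\}$ and stack translates of it above the points of $\OO$. The result is admissible however the layers are shifted. We have to design the norms so that no other lattice does better.

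Give the Euclidean ball $B\subset\R^d$ volume $1$, and call a translate of $B\times B$ a \emph{probe}. Up to negligible errors there are at most $\exp(d^7)$ competing lattices. Hence polynomially many random probes sample all of them accurately. Yet the convex hull of these probes has volume only $e^{o(d)}$. A random lattice $\Gamma_*$ of covolume $1$ with a periodic $g_t$-orbit therefore only grazes the hull, and we can exclude its points by cutting off shallow caps. After that, an admissible lattice may meet the probes only inside those caps.

We use two kinds of probes. In the \emph{short} ones, which contain the origin, the caps are no deeper than $\Gamma_*$ requires. Their total depth limits the local density of every admissible lattice. In the \emph{long} ones the caps are tilted in the $u$-directions, so that they cannot hide many points whose $u$-coordinate is small but not negligible.

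The second constraint forces an admissible lattice to have two short dual vectors, and the first prevents it from having a third. The plane that they span cannot change under the flow. So the lattice consists of layers, and its covolume is a product of two factors which can be minimized separately.

\section{Preliminaries and notation}\label{secprelim}

\begin{convention}
Let $d=n-1$ and $V=\R^d\times\R^d$. We identify $((u_1,p),(u_2,q))\in\R^n\times\R^n$ with $v=(u,z)\in\R^2\times V$, where $u=(u_1,u_2)$ and $z=(p,q)$. The flow $g_t$ acts on both $\R^2$ and $V$. Dual vectors are written $\xi=(\xi_u,\xi_z)$. The Euclidean norm of a vector or linear form is $|\cdot|$, and $|\cdot|_\infty$ is the maximum norm on $\R^2$.
\end{convention}

\begin{convention}
Let $B$ be the closed Euclidean unit ball of $\R^d$, and let $B^2=B\times B$. Lebesgue measure on $\R^d$ is normalized so that $\vol B=1$, while $\R^2$ carries its usual measure. All volumes, covolumes and densities refer to products of these measures.
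\end{convention}

\begin{convention}\label{convconst}
Let $J=3/\kappa_0$ and $c=10^{-3}$. The constants implied by $\lesssim$, $\gtrsim$ and $O(\cdot)$ depend only on $J$, unless a subscript says otherwise. We fix a number $L$, sufficiently large in terms of $J$, and put
\[
R=10L,\qquad\lambda=(100R)^{-6},\qquad\varrho=\lambda^3,\qquad\theta=\lambda^9 .
\]
Finally $d$ is sufficiently large in terms of $J$ and $L$, and
\[
N=d^{20},\qquad\eps=d^{-7/8}.
\]
\end{convention}

\subsection{Gaussian measures and convex hulls}
Let $\gamma_s$ be the centered Gaussian measure on $\R^d$ with covariance $(s^2/d)I$, and let $\gamma_s^2=\gamma_s\times\gamma_s$. By Stirling's formula, the density of $\gamma_s$ at $x$ is $(1+o(1))(\pi d)^{-1/2}s^{-d}\exp(\frac d2(1-|x|^2/s^2))$. Hence the density of $\gamma_L$ is at most $1$, and
\begin{equation}\label{domination}
\text{the uniform probability measure on $sB$ is at most }2\sqrt d\,\gamma_s .
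\end{equation}

We also use Maurey's lemma \cite{Pisier}: if $Y\subset2LB$, then every point of the convex hull of $Y$ is within $2L/\sqrt k$ of an average of $k$ points of $Y$. To see this, average $k$ independent samples from a distribution on $Y$ with the given mean.

\subsection{Sets that inject into a torus}
A Borel set \emph{injects modulo} $\Lambda$ if no two of its points differ by a nonzero element of $\Lambda$.

\begin{lemma}\label{lemfourier}
Let $\Lambda$ be a lattice in a Euclidean space, and let $S$ be a bounded set of positive volume which injects modulo $\Lambda$. Let $x$ be uniformly distributed in $S$, and put
\[
\alpha=\vol S/\covol\Lambda,\qquad\omega(\xi)=|\EE e^{2\pi i\ip\xi x}|^2 .
\]
Then $\omega(0)=1$, $\sum_{\xi\in\Lambda^*}\omega(\xi)=1/\alpha$, and for every $v$,
\begin{equation}\label{poisson}
\PP(v+x\in S+\Lambda)=\alpha\sum_{\xi\in\Lambda^*}\omega(\xi)e^{2\pi i\ip\xi v}.
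\end{equation}
Moreover $\EE\ip\xi x^2\ge\alpha^2/32$ for every $\xi\in\Lambda^*\setminus\{0\}$.
\end{lemma}

\begin{proof}
On the quotient torus, the indicator function of $S+\Lambda$ has Fourier coefficients $\alpha\EE e^{-2\pi i\ip\xi x}$. The two identities follow from Parseval's formula. If $\xi\ne0$, the subset of the torus where $\dist(\ip\xi\cdot,\Z)\le\alpha/4$ has Haar measure $\alpha/2$. So $|\ip\xi x|>\alpha/4$ with probability at least $1/2$.
\end{proof}

\subsection{A finite family of lattices}
Let $\KK=[-3,3]^2\times RB^2$. Let $\XX$ be the set of lattices in $\R^2\times V$ which have covolume at most $J$ and at most $(100R)^{2d}$ points in $\KK$.

\begin{lemma}\label{lemnet}
There is a set $\XX_0\subset\XX$ with at most $\exp(d^7)$ elements such that every lattice in $\XX$ has the form $\Theta\Lambda'$, where $\Lambda'\in\XX_0$ and $\|\Theta-I\|\le e^{-d^3}$.
\end{lemma}

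\begin{proof}
Counting multiples of a vector shows that nonzero vectors of a lattice in $\XX$ have length at least $(100R)^{-2d}$. By Minkowski's theorems, the lattice has a basis matrix with entries at most $\exp(O_L(d^2))$ and determinant at least $\exp(-O_L(d^2))$ in absolute value. The entries of the inverse matrix are then at most $\exp(O_L(d^3))$. Divide the range of each entry of the basis matrix into intervals of length $e^{-d^4}$. This gives $\exp(O_L(d^6))$ cells, and we choose one lattice of $\XX$ from each cell that contains one.
\end{proof}

\subsection{Random periodic lattices}\label{secperiodic}
Embed $\Z[\varphi]^d$ in $V$ by $w\mapsto(w,w')$ and rescale it to covolume $1$. Its orbit under $\mathrm{SL}_d(\R)\times\mathrm{SL}_d(\R)$ carries an invariant probability measure. Let $\Gamma_*$ be a random lattice with this law. Weil's extension of Siegel's mean value theorem \cite{Weil} states that
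\begin{equation}\label{siegel}
\EE\,\#(\Gamma_*\cap E\setminus\{0\})=\vol E\qquad\text{for every Borel set }E\subset V .
\end{equation}
Multiplication by the unit $\varphi^2$ shows that $g_T\Gamma_*=\Gamma_*$, where $T=2\log\varphi<1$. Every nonzero $(p,q)\in\Gamma_*$ has $p\ne0$ and $q\ne0$.

Consider the nonzero $(p,q)\in\Gamma_*$ with $|p||q|\le R^2$. Let $\RR_1$ be the set of rays from the origin through their components $p$, and let $\RR_2$ be the set of rays through their components $q$. These sets are symmetric, and by periodicity they are finite. We regard them as disjoint index sets.

\section{Lattice estimates}\label{secestimates}

\subsection{The random choice}
Independently of $\Gamma_*$ and of each other, choose $N$ \emph{short} points $y_1,\dots,y_N$ uniformly in $B$, and $N$ \emph{long} points $y_{N+1},\dots,y_{2N}$ with law $\gamma_L$. The points $\pm y_i$ are called \emph{centers}. Let $P$ be their convex hull, and put
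\[
D=P+B,\qquad\Omega=\bigcup_{\text{centers }y}([0,y]+B),\qquad\Omega_0=\bigcup_{\text{short centers }y}(y+B).
\]
Let $\|\cdot\|_D$ and $\|\cdot\|_\Omega$ be the gauge functions of the star bodies $D$ and $\Omega$. Then $\|p\|_D\le\|p\|_\Omega\le|p|$.

A \emph{window} is an intersection of $\{|u|_\infty\le2\}\subset\R^2\times V$ with at most $20$ open or closed half-spaces. For a lattice $\Lambda$, a window $H$ and an integer $k\ge1$, let
\[
E(\Lambda,H,k)=\big\{(y,y')\in V:\#\{(u,z)\in\Lambda\cap H:z\in(y,y')+B^2\}\ge k\big\}.
\]
We call an index $i$ \emph{regular} for $\Lambda$ if
\begin{equation}\label{regular}
|y-w|\ge\rho\quad\Longrightarrow\quad|(x-y)-(x'-w)|\ge\lambda\rho/2
\end{equation}
whenever
\begin{itemize}
\item $y=\pm y_i$, $w\in P$ and $\rho\in\{\varrho,1/2\}$;
\item $x$ is the $p$- or $q$-component of a point of $\Lambda\cap([-2,2]^2\times3LB^2)$;
\item $x'\in3LB$ lies on a ray in $\RR_1\cup\RR_2$.
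\end{itemize}

\begin{proposition}\label{proprandom}
With positive probability, all of the following hold.
\begin{itemize}
\item[(P1)] Short points satisfy $|y_i|\ge1-d^{-1/2}$, long points satisfy $L/2\le|y_i|\le2L$, and $|\ip{y_i}{y_j}|\le d^{-1/4}$ for $i\ne j$.
\item[(P2)] Every nonzero $(p,q)\in\Gamma_*$ satisfies $\|p\|_D\|q\|_D\ge e^{-\theta}$ and $\|p\|_\Omega\|q\|_\Omega\ge e^{-\eps}$.
\item[(P3)] $\int_0^T\#\big(g_t\Gamma_*\cap(\Omega_0\times\Omega_0)\setminus\{0\}\big)\,dt\le8N^2$.
\item[(P4)] Let $E=E(\Lambda,H,k)$ with $\Lambda\in\XX$, and let $\sigma,\sigma'\in\{\pm1\}$. Then $(\sigma y_i,\sigma'y_j)\in E$ for at least $(\vol(E\cap B^2)-d^{-4})N^2$ pairs of short indices, and for at least $(\gamma_L^2(E)-d^{-4})N^2$ pairs of long indices.
\item[(P5)] For every $\Lambda\in\XX$, all but at most $2d^8$ indices are regular.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{siegel}, the integral in (P3) has expectation at most $4N^2$, so (P3) has probability at least $1/2$. We show that the other four properties hold with probability $1-o(1)$. For (P1) this is the usual concentration of the norm and of the marginals of a rotation invariant vector. The failure probability of each of the polynomially many inequalities is at most $\exp(-d^{1/3})$.

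\emph{Property} (P2). Fix centers satisfying (P1). For every fixed $k$, Maurey's lemma gives $\vol D\le(4N)^k(1+2L/\sqrt k)^d$. Thus $\vol D=e^{o(d)}$. Also $\vol\Omega\le4N(1+2L\sqrt d)$. By periodicity, if the first inequality fails, then $\Gamma_*$ meets the set
\[
\{(p,q):\|p\|_D\|q\|_D<e^{-\theta},\ 1\le\|p\|_D<e^T\}.
\]
Its volume is $dTe^{-\theta d}(\vol D)^2=o(1)$. The corresponding set for the second inequality has volume $dTe^{-\eps d}(\vol\Omega)^2=o(1)$. Now apply \eqref{siegel}.

\emph{Property} (P4). Consider either type of index, and let $\PP$ denote the law of a pair of independent points of that type. Write $\Lambda=\Theta\Lambda'$ as in Lemma \ref{lemnet}, and let $X=\Lambda'\cap\KK\cap\Theta^{-1}H$. Let $E'$ be the set of $(y,y')$ for which at least $k$ points of $X$ have $z\in(y,y')+(1-e^{-d^2})B^2$. Then $E'\subset E$.

Suppose that $(y,y')\in E\setminus E'$ and $|y|,|y'|\le2L$. Then for some point of $X$, one of the numbers $|p-y|$, $|q-y'|$ is within $e^{-d^2}$ of $1$. The laws of $y$ and $y'$ have density at most $1$, and $\#X\le(100R)^{2d}$. Together with the Gaussian tail bound, this shows that $\PP(E\setminus E')$ is exponentially small in $d$.

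Half-spaces cut at most $(M+1)^{2d+3}$ different subsets out of a set of $M$ points in $\R^{2d+2}$. Also $E'$ is empty if $k>\#X$. So at most $\exp(2d^7)$ sets $E'$ can occur. For a fixed $E'$, the proportion of pairs $(i,j)$ with $(\sigma y_i,\sigma'y_j)\in E'$ has expectation at least $\PP(E')-1/N$. It changes by at most $2/N$ when one $y_i$ is changed. By McDiarmid's inequality \cite{McDiarmid}, the probability that it falls more than $d^{-4}/2$ below its expectation is at most $\exp(-d^{12}/8)$. A union bound gives (P4).

\emph{Property} (P5). By periodicity, each ray comes from a point of $\Gamma_*$ in $eRB^2$. Under (P2), distinct points of $\Gamma_*$ are at distance at least $0.9$ in the norm with unit ball $B^2$. Hence $\#\RR_1,\#\RR_2\le(10R)^{2d}$. It therefore suffices to fix any $\Gamma_*$ satisfying these two bounds, and to show that the probability that (P1) holds and (P5) fails is $o(1)$.

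Fix $\Lambda'\in\XX_0$ and $\rho\in\{\varrho,1/2\}$. Let $Z$ be the set of differences $x-x'$, where $x$ is the $p$- or $q$-component of a point of $\Lambda'\cap\KK$, and $x'\in RB$ lies on one of the rays and has $d|x'|\in\Z$. The set $Z$ is symmetric, does not depend on the centers, and has at most $(100R)^{4d}$ elements. Call $i$ \emph{bad} if some $w\in P$ satisfies
\[
|y_i-w|\ge\rho,\qquad\dist(y_i-w,Z)\le\lambda\rho .
\]
For $\Lambda=\Theta\Lambda'$, the differences $x-x'$ occurring in \eqref{regular} are within $2/d$ of $Z$. So an index which is not bad satisfies \eqref{regular} for this $\rho$.

Suppose that (P1) holds and that $i$ is bad. Write $w=\beta y_i+w_0$, where $|\beta|\le1$ and $w_0$ lies in $1-|\beta|$ times the convex hull of $\{\pm y_j:j\ne i\}$. Then $\rho\le|y_i-w|\le4L(1-\beta)$. Round $1-\beta$ up to a multiple $s$ of $\lambda\rho/(2L)$. By Maurey's lemma, $w_0$ is within $\lambda\rho$ of an average $w_1$ of $k=\lceil(2L/\lambda\rho)^2\rceil$ centers with indices different from $i$. We obtain $s\ge\rho/(4L)$ and
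\begin{equation}\label{witness}
sy_i\in w_1+Z+3\lambda\rho B .
\end{equation}
Call the index $i$, the number $s$ and the $k$ signed indices defining $w_1$ a \emph{label}. There are at most $2^d$ labels. For a fixed label, conditionally on all $y_j$ with $j\ne i$, the probability of \eqref{witness} is at most $\#Z\,(12L\lambda)^d\le4^{-d}$.

If there are at least $d^8$ bad indices, we can greedily select a sequence of $l=\lfloor d^8/(k+1)\rfloor$ of them, with their labels, such that no selected index occurs in an earlier label. For a fixed sequence of this kind, successive conditioning shows that all $l$ events \eqref{witness} hold with probability at most $4^{-dl}$. Summing over sequences gives $2^{-dl}$. This remains $o(1)$ after summing over $\rho$ and $\XX_0$.
\end{proof}

From now on $\Gamma_*$ and the centers are fixed and satisfy (P1)--(P5). By (P1) we have $D\subset3LB$, and distinct centers are at distance at least $1$.

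\subsection{The cutting forms}
For $r\in\RR_1\cup\RR_2$, let $x_r$ be the point of $r$ on $\partial D$. Let $w_r$ be the point of $P$ nearest to $x_r$, and let $b_r=x_r-w_r$. Then
\[
|b_r|=1,\qquad\ip w{b_r}\le\ip{w_r}{b_r}\ \ (w\in P),\qquad1\le\ip{x_r}{b_r}\le3L .
\]
The linear form $F_r^0=\ip\cdot{b_r}/\ip{x_r}{b_r}$ agrees with $\|\cdot\|_D$ on $r$. We say that $r$ is \emph{attached} to the center $y$ if $|w_r-y|\le\varrho$, and that $r$ is \emph{free} if there is no such center.

Suppose that $r$ is attached to $y$. Since
\[
|b_r-2\varrho x_r|^2\le1-4\varrho+36L^2\varrho^2\le(1-\varrho)^2,
\]
the point $(1-2\varrho)x_r$ belongs to $y+B\subset D$. So the last point $x_r'$ of $r$ in $y+B$ satisfies $|x_r'-x_r|\le6L\varrho$. Put
\[
b_r'=x_r'-y,\qquad F_r=\ip\cdot{b_r'}/\ip{x_r'}{b_r'} .
\]
The hyperplane $F_r=1$ is tangent to $y+B$ at $x_r'$, and $|b_r'-b_r|\le7L\varrho$. Therefore
\begin{equation}\label{tangent}
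F_r\le1\text{ on }y+B,\qquad F_r\ge\|\cdot\|_\Omega\text{ on }r,\qquad|F_r-F_r^0|\lesssim L^2\varrho .
\end{equation}

Each ray attached to a short center is given a \emph{depth} $\delta_r$. For $r\in\RR_2$ we put $\delta_r=0$. For $r\in\RR_1$, let $\delta_r\ge0$ be the least number such that
\[
e^{\delta_r}F_r(p)F_{r'}(q)\ge1
\]
whenever $(p,q)\in\Gamma_*\setminus\{0\}$, $|p||q|\le R^2$, $p\in r$, and the ray $r'\in\RR_2$ through $q$ is attached to a short center.

\begin{lemma}\label{lemdepth}
We have $\delta_r\le\eps$ for each $r$, and $\sum_r\delta_r\le8N^2$.
\end{lemma}

\begin{proof}
The first bound follows from (P2) and \eqref{tangent}. If $\delta_r>0$, choose $(p,q)$ giving equality in its definition. A short ball $y+B$ contains $0$. Hence $g_t(p,q)\in\Omega_0\times\Omega_0$ as soon as $e^tF_r(p)\le1$ and $e^{-t}F_{r'}(q)\le1$, and these times form an interval of length $\delta_r$. Different rays $r$ give different orbits of $g_T$ in $\Gamma_*$. The integral in (P3) is the sum over all nonzero orbits of the total time that a representative spends in $\Omega_0\times\Omega_0$, so the second bound follows.
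\end{proof}

Define linear forms on $\R\times\R^d$ by
\[
\ell_r(s,p)=\begin{cases}
e^{\delta_r}F_r(p)&\text{if $r$ is attached to a short center,}\\
e^\eps F_r(p)-\sigma\theta s&\text{if $r$ is attached to the long center $\sigma y_i$, $\sigma=\pm1$,}\\
e^\theta F_r^0(p)&\text{if $r$ is free.}
\end{cases}
\]
Note that $\ell_{-r}=-\ell_r$. The next lemma says that lattice points in a regular probe can be cut off only by the forms attached to that probe.

\begin{lemma}\label{lemforeign}
Let $i$ be regular for $\Lambda$ and let $y=\pm y_i$. Let $(u,p,q)\in\Lambda\cap([-2,2]^2\times3LB^2)$, with $p\in y+B$. Then $\ell_r(u_1,p)\le1-\theta$ for every $r\in\RR_1$ which is not attached to $y$. The same holds with $(u_2,q,\RR_2)$ in place of $(u_1,p,\RR_1)$.
\end{lemma}

\begin{proof}
If $F_r^0(p)\ge1-\eta$, then $\ip{p-y}{b_r}\ge(1-\eta)\ip{x_r}{b_r}-\ip{w_r}{b_r}\ge1-3L\eta$, and so
\[
|(p-y)-(x_r-w_r)|\le\sqrt{6L\eta}.
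\]
Suppose that $\ell_r(u_1,p)>1-\theta$. If $r$ is free, we may take $\eta=2\theta$. Then $|y-w_r|>\varrho$ and $\sqrt{12L\theta}<\lambda\varrho/2$, contrary to \eqref{regular}. If $r$ is attached to another center, then by \eqref{tangent} we may take $\eta\lesssim L^3\varrho$. Then $|y-w_r|\ge1/2$ and $\sqrt{6L\eta}\lesssim L^2\lambda^{3/2}$. For large $L$ this is less than $\lambda/4$, again contrary to \eqref{regular}.
\end{proof}

\section{Lower bound}\label{seclower}

In this section we define the norms and prove Theorem \ref{thmlattice}(i), which gives the lower bound for Lagrange constants. Choose a polyhedral norm $|\cdot|_0$ on $\R^d$ with $|p|/R\le|p|_0\le2|p|/R$. Define seminorms on $\R\times\R^d$ by
\[
M_j(s,p)=\max\Big(|p|_0,\ \max_{r\in\RR_j}\ell_r(s,p)\Big)\qquad(j=1,2).
\]
They satisfy $M_j(s,p)\le|s|+2|p|$.

\begin{lemma}\label{lemplanted}
Every nonzero $(p,q)\in\Gamma_*$ satisfies $M_1(0,p)M_2(0,q)\ge1$.
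\end{lemma}

\begin{proof}
If $|p||q|>R^2$, use $|\cdot|_0$. Otherwise use the forms belonging to the rays through $p$ and $q$. On its own ray, $\ell_r(0,\cdot)$ is at least $\|\cdot\|_D$, and if $r$ is attached it is at least $\|\cdot\|_\Omega$. If one of the two rays is free, the factor $e^\theta$ and (P2) give the result. If both are attached and one center is long, the factor $e^\eps$ and (P2) give it. If both centers are short, it holds by the definition of $\delta_r$.
\end{proof}

We now choose the direction of the layers. For a pair $a=(a_1,a_2)$ of linear forms on $\R^d$, write $a(z)=(a_1(p),a_2(q))$. Consider all pairs $(a,\Gamma)$, with $\Gamma$ a lattice in $V$, such that
\begin{equation}\label{section}
|a_1|,|a_2|\le d^{-1/4},\qquad M_1(a_1(p),p)\,M_2(a_2(q),q)\ge1\quad\text{for all }(p,q)\in\Gamma\setminus\{0\}.
\end{equation}
By Lemma \ref{lemplanted}, $(0,\Gamma_*)$ is such a pair. The conditions are closed and imply that nonzero vectors of $\Gamma$ have length at least $1/3$. So by Mahler's criterion some pair $(a^0,\Gamma_0)$ minimizes $\covol\Gamma$, and $\covol\Gamma_0\le1$. Put
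\[
\phi_j(s,p)=s-a_j^0(p),\qquad\|\cdot\|_\mu=\max(|\phi_1|,M_1),\qquad\|\cdot\|_\nu=\max(|\phi_2|,M_2).
\]
These are polyhedral norms, and
\begin{equation}\label{normbound}
\|(s,p)\|_\mu,\ \|(s,p)\|_\nu\le|s|+2|p| .
\end{equation}
Let $\Lambda_0=\{(a^0(z),z):z\in\Gamma_0\}$. The layered lattices then have covolume
\[
\Delta=\sqrt5\,\covol\Gamma_0<3 .
\]

\begin{proof}[Proof of Theorem \ref{thmlattice}(i)]
For a nonzero vector in $\Lambda_0$, use \eqref{section}. Any other nonzero vector $(\xx,\yy)$ of a layered lattice maps to a nonzero point of $\OO$, so $|\phi_1(\xx)\phi_2(\yy)|\ge1$.
\end{proof}

\section{Upper bound}\label{secupper}

\subsection{Sketch of the proof}
Except in Lemma \ref{lemplane} and in the proof of part (iii), $\Lambda$ denotes an admissible lattice of covolume at most $J$. Everything proved about $\Lambda$ applies equally to each $g_t\Lambda$.

Lemma \ref{lemlong} shows that long probes rarely contain lattice points with certain $u$-coordinates. Lemma \ref{lemshort} uses the short probes to find a set of definite volume which injects modulo $\Lambda$. Fourier analysis on this set produces a $g_t$-invariant subspace of codimension two spanned by lattice vectors. We then show that this subspace is one of those allowed in \eqref{section}, and that the planar quotient lattice has covolume at least $\sqrt5$.

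First note that $\Lambda\in\XX$. Indeed, $\KK$ can be covered by $24^2(1+16R)^{2d}$ sets on which each of $u_1,u_2,p,q$ varies by at most $1/4$. By \eqref{normbound}, each of these sets contains at most one point of $\Lambda$.

\subsection{The two kinds of probes}
Let $H_A$ be the set of $(u,z)$ with
\[
d^{-4/5}\le|u|_\infty\le1/3 .
\]
For $0\le t\le\theta/10$, let $H_t$ be the set of $(u,z)$ with
\[
1/4\le|u_1|,|u_2|\le2,\qquad|\phi_1(u_1,p)|<e^t,\qquad|\phi_2(u_2,q)|<e^{-t}.
\]

\begin{lemma}[Long probes]\label{lemlong}
Let $H$ be $H_A$ or one of the sets $H_t$, and let $(y,y')$ have law $\gamma_L^2$. The probability that some $(u,z)\in\Lambda\cap H$ has $z\in(y,y')+B^2$ is at most $16d^{-4}$.
\end{lemma}

\begin{proof}
The set $H$ is a union of at most eight windows, on each of which $\sigma u_1\ge0$ and $\sigma'u_2\ge0$ for fixed signs $\sigma,\sigma'$. Suppose that the probability for one of these windows exceeds $2d^{-4}$. By (P4) and (P5) there are regular long indices $i,j$, and a point of $\Lambda$ in the window, with $p\in\sigma y_i+B$ and $q\in\sigma'y_j+B$. We have $|p|_0,|q|_0\le0.6$. So Lemma \ref{lemforeign} and \eqref{tangent} give
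\[
M_1(u_1,p)\le\max(1-\theta,\ e^\eps-\theta|u_1|),\qquad M_2(u_2,q)\le\max(1-\theta,\ e^\eps-\theta|u_2|).
\]
If $H=H_A$, then $|\phi_1|,|\phi_2|\le1/2$ at this point, and $\theta|u|_\infty\ge4\eps$. The product of the two norms is then at most $e^\eps(e^\eps-4\eps)<1$. If $H=H_t$, then both $M_j$ are at most $e^\eps-\theta/4<e^{-t}$, so the two norms are less than $e^t$ and $e^{-t}$ respectively. In either case $\Lambda$ is not admissible.
\end{proof}

Let $Q=[-c,c]^2\times B^2$. The next lemma combines Blichfeldt's overlap argument with the bound on the total depth. It is essential that its implied constant does not depend on $L$.

\begin{lemma}[Short probes]\label{lemshort}
For each $0<\tau\le c$ there exist $t\in[0,\tau]$ and a set $S\subset Q$ with $\vol S\gtrsim\tau$ which injects modulo $g_t\Lambda$.
\end{lemma}

\begin{proof}
Let $H=\{|u|_\infty\le2c\}$, $k=\lceil10^7/\tau\rceil+1$, and $E_t=E(g_t\Lambda,H,k)$. Suppose that $\vol(E_t\cap B^2)\le1/2$ for some $t\in[0,\tau]$. If $x=(u,-y,-y')\in Q$ and $(y,y')\notin E_t$, then fewer than $k$ points of $Q$ are congruent to $x$ modulo $g_t\Lambda$. So the image of $Q$ in the quotient torus has volume at least $\vol Q/(2k)$, and we take for $S$ a Borel set of representatives.

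It remains to rule out that $\vol(E_t\cap B^2)>1/2$ for all $t\in[0,\tau]$. Assume this. Call a nonzero point of $g_t\Lambda\cap H$ \emph{visible} if $p\in y_i+B$ and $q\in y_j+B$ for some short indices $i,j$ which are regular for $g_t\Lambda$.

\emph{Step 1: There are many visible points.} By (P4) and (P5), at least $N^2/3$ pairs $(i,j)$ each account for at least $k-1$ visible points. A visible point has $|q|\le2$, so admissibility and \eqref{normbound} give $|p|\ge0.12$. If $p\in y_i+B$ for a short index $i$, then $2\ip p{y_i}\ge|p|^2+|y_i|^2-1$, and (P1) gives $\ip{p/|p|}{y_i}\ge1/20$. If this happens for $l$ indices, then summing the corresponding $y_i$ gives $l/20\le(l+l^2d^{-1/4})^{1/2}$, whence $l\le500$. The same applies to $q$. So at each time there are at least
\begin{equation}\label{visible}
(k-1)N^2/(3\cdot500^2)
\end{equation}
visible points.

\emph{Step 2: Each visible point is caught by a ray.} By Lemma \ref{lemforeign} and \eqref{tangent}, and since depths vanish on $\RR_2$, a visible point has $\|(u_2,q)\|_\nu\le1$. Hence $\|(u_1,p)\|_\mu\ge1$. By Lemma \ref{lemforeign} again, some $r\in\RR_1$ attached to $y_i$ satisfies
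\begin{equation}\label{caught}
e^{-\delta_r}\le F_r(p)\le1 .
\end{equation}
We say that $r$ \emph{catches} the point. Since $\delta_r\le\eps$ and $\ip{x_r'}{b_r'}\le2$, we get $\ip{p-y_i}{b_r'}\ge1-2\eps$. Thus $|p-x_r'|\le2\sqrt\eps$.

\emph{Step 3: A ray catches only one trajectory.} Suppose that $r$ catches $g_tv$ and $g_{t'}v'$, where $v,v'\in\Lambda$ and $t,t'\in[0,\tau]$. The $p$-components of $v$ and $v'$ are within $3c$ of $x_r'$, and their $u_1$-components are at most $2c$ in absolute value. So the first factor of $v-v'$ has $\mu$-norm at most $16c$. By Step 2, its second factor has $\nu$-norm at most $2e^c$. Admissibility forces $v=v'$.

By \eqref{caught}, the times at which $r$ catches this trajectory lie in an interval $I_r$ of length $\delta_r$. For every $t\in[0,\tau]$, the number of rays with $t\in I_r$ is therefore at least \eqref{visible}. Integrating over $t$ gives
\[
\sum_r\delta_r\ge\frac{\tau(k-1)N^2}{3\cdot500^2}>8N^2,
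\]
which contradicts Lemma \ref{lemdepth}.
\end{proof}

\subsection{Short dual vectors}

\begin{lemma}\label{lemdual}
There is a constant $K\ge1$, depending only on $J$, such that:
\begin{itemize}
\item[(D1)] every nonzero $\xi\in\Lambda^*$ satisfies $|\xi_u|+|\xi_z|/\sqrt d\ge1/K$;
\item[(D2)] there are $\xi^1,\xi^2\in\Lambda^*$ with $|\xi^j_u|\le K$, $|\xi^j_z|\le K\sqrt d/L$ and $|\det(\xi^1_u,\xi^2_u)|\ge1/K$.
\end{itemize}
\end{lemma}

\begin{proof}
Replacing $\Lambda$ by $g_t\Lambda$ with $0\le t\le c$ changes $K$ by a bounded factor. So by Lemma \ref{lemshort} we may assume that some $S\subset Q$ with $\vol S\gtrsim1$ injects modulo $\Lambda$. In the notation of Lemma \ref{lemfourier} we have $\alpha\gtrsim1$. Comparison with the uniform measure on $Q$ gives $\EE\ip\xi x^2\lesssim|\xi_u|^2+|\xi_z|^2/d$, and (D1) follows.

Let $\zeta_u$ be the sum of two independent uniform points of $[-c,c]^2$, and let $\zeta_z$ have law $\gamma^2_{L'}$, where $L'=\sqrt{L^2-1}$. Take $\zeta_u,\zeta_z,x$ independent. The Fourier transform of the law of $\zeta=(\zeta_u,\zeta_z)$ is
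\[
\chi(\xi)=\exp\Big(-\frac{2\pi^2L'^2|\xi_z|^2}d\Big)\prod_{j=1,2}\Big(\frac{\sin2\pi c\xi_{u,j}}{2\pi c\xi_{u,j}}\Big)^2\in[0,1].
\]
Let $u^0\in\R^2$ with $|u^0|_\infty=1/4$. If $(u^0,0)+\zeta+x\in S+\Lambda$, then $\Lambda$ has a point with
\[
|u-u^0|_\infty\le4c,\qquad z\in\zeta_z+x_z+B^2,
\]
where $x_z$ is the $V$-component of $x$. This point belongs to $H_A$. By \eqref{domination}, the law of $\zeta_z+x_z$ is at most $O(d)\gamma_L^2$. So by Lemma \ref{lemlong} the event has probability $O(d^{-3})$. Averaging \eqref{poisson} over $\zeta$, we obtain
\[
\sum_{\xi\in\Lambda^*}\omega(\xi)\chi(\xi)\cos(2\pi\ip{\xi_u}{u^0})\le1/2 .
\]
Without the cosines the sum is at least $1$, because of the term $\xi=0$. Since $\sum\omega(\xi)=1/\alpha$, some $\xi\in\Lambda^*$ satisfies
\[
\chi(\xi)\big(1-\cos(2\pi\ip{\xi_u}{u^0})\big)\ge\alpha/2 .
\]
For this vector, $|\xi_u|\lesssim1$, $|\xi_z|\lesssim\sqrt d/L$ and $|\ip{\xi_u}{u^0}|\gtrsim1$. Obtain $\xi^1$ from an arbitrary $u^0$, and then $\xi^2$ from a $u^0$ perpendicular to $\xi^1_u$. This proves (D2).
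\end{proof}

\begin{lemma}\label{lemplane}
Let $\Lambda$ be any lattice in $\R^2\times V$. Suppose that for all $t$ in an interval $I$, the lattice $g_t\Lambda$ satisfies (D1) and (D2) with $2K$ in place of $K$, and let $\xi^1(t),\xi^2(t)\in g_{-t}\Lambda^*$ be as in (D2). Then the plane $\Pi$ spanned by $g_t\xi^1(t),g_t\xi^2(t)\in\Lambda^*$ does not depend on $t\in I$.
\end{lemma}

\begin{proof}
Let $t,t'\in I$ with $|t-t'|\le1$. The four vectors $\xi^j(t)$ and $g_{t'-t}\xi^j(t')$ lie in $(g_t\Lambda)^*$ and satisfy $|\xi_u|\le6K$ and $|\xi_z|\le6K\sqrt d/L$. It suffices to show that any three of them are dependent.

Let $k=\lfloor\sqrt L\rfloor$. The $(k+1)^3$ combinations of three such vectors with coefficients in $\{0,\dots,k\}$ have $u$-components in a disc of radius $O(k)$. Two of these components are within $O(k^{-1/2})$ of each other. The difference $\xi$ of the two combinations satisfies $|\xi_u|+|\xi_z|/\sqrt d\lesssim L^{-1/4}$. Since $L$ is large, (D1) gives $\xi=0$.
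\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlattice}(iii)]
The limit points of the orbit are admissible and have covolume at most $\Delta/\kappa_0\le J$, so they satisfy (D1) and (D2). By precompactness, $g_t\Lambda$ satisfies these conditions with $2K$ for all large $t$. Let $\Pi$ be given by Lemma \ref{lemplane}, and let $\eta^j=(\xx_j,\yy_j)$, $j=1,2$, be a basis of $\Lambda^*\cap\Pi$. The bounded bivector $\xi^1(t)\wedge\xi^2(t)$ is a nonzero integer multiple of $g_{-t}\eta^1\wedge g_{-t}\eta^2$. One component of the latter is $e^{2t}\yy_1\wedge\yy_2$. Hence $\yy_1\wedge\yy_2=0$.
\end{proof}

\subsection{The layers}
We return to an admissible $\Lambda$ of covolume at most $J$. Apply Lemma \ref{lemplane} with $I=\R$, and let $W=\Pi^\perp$. This subspace is spanned by vectors of $\Lambda$. By (D2), for every $t$ the subspace $g_tW$ is the graph of a linear map $V\to\R^2$ of norm $O(\sqrt d/L)$. Its equations have the form
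\[
u_1=a_1(p)+e^{2t}a_1'(q),\qquad u_2=e^{-2t}a_2'(p)+a_2(q),
\]
with linear forms that do not depend on $t$. Letting $t\to\pm\infty$ gives $a_1'=a_2'=0$. Thus $W=\{u=a(z)\}$ is invariant under the flow, and
\begin{equation}\label{roughtilt}
|a_1|,|a_2|\lesssim\sqrt d/L .
\end{equation}
Define lattices
\[
\Gamma=\{z:(a(z),z)\in\Lambda\}\subset V,\qquad\bar\Lambda=\{u-a(z):(u,z)\in\Lambda\}\subset\R^2 .
\]
The same construction applied to $g_t\Lambda$ gives $a$, $g_t\Gamma$ and $g_t\bar\Lambda$. We have
\begin{equation}\label{product}
\covol\Lambda=\covol\Gamma\cdot\covol\bar\Lambda .
\end{equation}
The independent vectors $\xi^1_u,\xi^2_u$ belong to $\bar\Lambda^*$. So $\covol\bar\Lambda\ge K^{-2}$, and $\covol\Gamma\lesssim1$.

\begin{lemma}\label{lemslice}
For each $0<\tau\le c$ there exist $t\in[0,\tau]$ and a subset of $B^2$ of volume $\gtrsim\tau^2$ which injects modulo $g_t\Gamma$.
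\end{lemma}

\begin{proof}
Take $t$ and $S$ from Lemma \ref{lemshort}. By \eqref{roughtilt}, $\int_Q|u-a(z)|^2\lesssim1$. By Chebyshev's inequality, on half of $S$ the point $u-a(z)$ lies in a disc of area $O(1/\tau)$. By Fubini's theorem, for some $\bar u$ the set $\{z:(\bar u+a(z),z)\in S\}$ has volume $\gtrsim\tau^2$. It injects modulo $g_t\Gamma$.
\end{proof}

Next we show that every layer meets long probes more often than Lemma \ref{lemlong} would permit, even when the signs of two linear forms are prescribed.

\begin{lemma}\label{lemcoset}
Let $\tau\in\{c,\theta/10\}$. There exist $t\in[0,\tau]$ and $M\lesssim1/\tau$ with the following property. Let $z_0\in V$, let $h_1,h_2\in\R^d$ be unit vectors, and put $h(z)=\sqrt d\,(\ip{h_1}p,\ip{h_2}q)$. If $(y,y')$ has law $\gamma_L^2$, then with probability at least $d^{-3}$ there is a point
\[
z\in(z_0+g_t\Gamma)\cap\big((y,y')+B^2\big)\quad\text{with}\quad h(z)\in[1,M]^2 .
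\]
\end{lemma}

\begin{proof}
Take $t$ and $S\subset B^2$ from Lemma \ref{lemslice}. Replacing $\Lambda$ by $g_t\Lambda$, we may assume that $t=0$. A second application of that lemma, with $c$ in place of $\tau$, gives $s\in[0,c]$ and a set $S_1\subset e^{-s}B\times e^sB$ of volume $\gtrsim1$ which injects modulo $\Gamma$. Apply Lemma \ref{lemfourier} to $S_1$ and $\Gamma$. Since $\covol\Gamma\lesssim1$, we get $\sum\omega(\xi)\lesssim1$, and $|\xi|\gtrsim\sqrt d$ for all nonzero $\xi\in\Gamma^*$.

Let $\zeta=x_1-x_2+G$, where $x_1,x_2$ are uniform in $S_1$, $G$ has law $\gamma_{L_1}^2$, and the three are independent. The image of $\zeta$ in $V/\Gamma$ has density
\[
\sum_{\xi\in\Gamma^*}\omega(\xi)e^{-2\pi^2L_1^2|\xi|^2/d}e^{2\pi i\ip\xi z}
\]
with respect to Haar probability measure. Choose $L_1$, depending only on $J$, so that this density is everywhere at least $1/2$.

We have $\int_{B^2}|h|^2\le2$ and $\EE|h(\zeta)|^2\lesssim1$. Let $M_0=C/\tau$, where $C$ is large in terms of $J$, and let $S'=\{z\in S:|h(z)|_\infty\le M_0\}$. By Chebyshev's inequality $\vol S'\gtrsim\tau^2$, and for every fixed $\eta\in V$ the event
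\begin{equation}\label{hit}
\eta+\zeta\in z_0+\Gamma+S',\qquad|h(\zeta)|_\infty\le M_0
\end{equation}
has probability $\gtrsim\tau^2$.

Now let $\eta$ be independent of $\zeta$, with law $\gamma_{L_-}\times\gamma_{L_+}$, where $L_\pm^2=L^2-L_1^2-2e^{\pm2s}$. The coordinates of $h(\eta)$ are independent centered Gaussians with variances between $1$ and $L^2$. So the probability that $h(\eta)\in[2M_0+1,2M_0+2]^2$ and that \eqref{hit} holds is bounded below by a positive number which does not depend on $d$. On this event, $\eta+\zeta+B^2$ contains a point $z\in z_0+\Gamma$ with $h(z)\in[1,4M_0+2]^2$.

Finally, applying \eqref{domination} to $x_1$ and $x_2$ shows that the law of $\eta+\zeta$ is at most $O(d^2)\gamma_L^2$. Since $d$ is chosen last, the lemma follows with $M=4M_0+2$.
\end{proof}

\subsection{Completion of the proof}

\begin{lemma}\label{lemsub}
We have $|a_1|,|a_2|\le d^{-1/4}$ and $\covol\Gamma\ge\covol\Gamma_0$.
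\end{lemma}

\begin{proof}
Write $a_j=|a_j|\ip{h_j}\cdot$ with unit vectors $h_j$, and put $\beta=\max(|a_1|,|a_2|)/\sqrt d$. Apply Lemma \ref{lemcoset} with $\tau=c$ and $z_0=0$. The resulting points $(u,z)=(a(z),z)$ of $g_t\Lambda$ satisfy $\beta\le|u|_\infty\le M\beta$. By \eqref{roughtilt} we have $M\beta\lesssim1/L$, so $M\beta\le1/3$. If $\beta\ge d^{-4/5}$, these points lie in $H_A$, which contradicts Lemma \ref{lemlong}. Hence $|a_j|<d^{-3/10}$.

It follows that $|\phi_1(a_1(p),p)|\le2d^{-1/4}|p|\le|p|_0$ for all $p$, and similarly for $\phi_2$. So on $W$ the two norms agree with $M_1$ and $M_2$. Since $\Lambda$ is admissible, $(a,\Gamma)$ satisfies \eqref{section}, and the minimality of $\Gamma_0$ gives the second assertion.
\end{proof}

\begin{lemma}\label{lemquot}
Every nonzero $\bar u\in\bar\Lambda$ satisfies $|\bar u_1\bar u_2|\ge1$.
\end{lemma}

\begin{proof}
The points of $g_t\Lambda$ above $g_t\bar u$ are $(g_t\bar u+a(z),z)$, where $z$ runs through a coset of $g_t\Gamma$. We apply Lemma \ref{lemcoset} to this coset, with $\tau=\theta/10$. By Lemma \ref{lemsub}, $a(z)=o(1)$ for $z\in3LB^2$. We may assume that $z\in3LB^2$ at the cost of an exponentially small probability.

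Suppose that $\bar u_1\bar u_2=0$. After moving $\Lambda$ along the flow, we may assume that $|\bar u|_\infty=1/4$. For any choice of $h_1,h_2$, the points given by Lemma \ref{lemcoset} then lie in $H_A$, contrary to Lemma \ref{lemlong}.

Suppose that $0<|\bar u_1\bar u_2|<1$. After multiplying $\bar u$ by a power of $2$ and moving $\Lambda$ along the flow, we may assume that $1/2\le|\bar u_1|=|\bar u_2|<1$. Choose unit vectors $h_j$ with
\[
a_j-a_j^0=-\operatorname{sgn}(\bar u_j)\,|a_j-a_j^0|\,\ip{h_j}\cdot\qquad(j=1,2).
\]
At the points given by Lemma \ref{lemcoset} we have $1/4\le|u_1|,|u_2|\le2$ and
\[
\phi_1(u_1,p)=e^t\bar u_1+(a_1-a_1^0)(p),\qquad\phi_2(u_2,q)=e^{-t}\bar u_2+(a_2-a_2^0)(q).
\]
In each formula the second term is $o(1)$, and it is zero or opposite in sign to the first. Thus $|\phi_1|<e^t$ and $|\phi_2|<e^{-t}$. The points lie in $H_t$, contrary to Lemma \ref{lemlong}.
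\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlattice}(ii)]
Let $\Lambda$ be admissible. As $\Delta<J$, we may assume that $\covol\Lambda\le J$. The lattice form of Hurwitz's theorem states that a planar lattice with $|u_1u_2|\ge1$ at all its nonzero points has covolume at least $\sqrt5$; see \cite[Chapter II]{Cassels}. So \eqref{product} and Lemmas \ref{lemsub} and \ref{lemquot} give
\[
\covol\Lambda=\covol\Gamma\cdot\covol\bar\Lambda\ge\sqrt5\,\covol\Gamma_0=\Delta .\qedhere
\]
\end{proof}

\appendix
\section{Index of notation}

\begin{itemize}
\item \S1: $\LL$, $\Bad(\kappa)$, $f_{\mu,\nu}$, $g_t$, $\OO$, $\Delta$; admissible and layered lattices.
\item \S\ref{secprelim}: $d$, $V$, $B$; the parameters $J,c,L,R,\lambda,\varrho,\theta,N,\eps$ (Convention \ref{convconst}); $\gamma_s$, $\KK$, $\XX$, $\Gamma_*$, $T$, $\RR_j$.
\item \S\ref{secestimates}: $y_i$, $P$, $D$, $\Omega$, $\Omega_0$, $E(\Lambda,H,k)$, $F_r^0$, $F_r$, $\delta_r$, $\ell_r$; windows, regular indices, attached and free rays.
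\item \S\ref{seclower}: $M_j$, $a^0$, $\Gamma_0$, $\phi_j$, $\Lambda_0$.
\item \S\ref{secupper}: $H_A$, $H_t$, $Q$, $K$, $W$, $a$, $\Gamma$, $\bar\Lambda$.
\end{itemize}

\end{document}
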